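\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1.}}
\newcommand{\smallsection}[1]{\smallskip\noindent\textbf{#1}.}

\title[A short proof of a Poisson formula]{A short proof of the Poisson formula for Regge--Wheeler type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

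\begin{document}

\begin{abstract}
Oltman and Pineau proved a Poisson formula for the wave trace of one-dimensional potentials with analytic exponential tails, a class containing the Regge--Wheeler potentials of Schwarzschild--de Sitter black holes. We give a short, self-contained proof, which includes the potentials satisfying their resonant condition. The Laplace transform of the wave trace is the logarithmic derivative of a Wronskian, and Hadamard's theorem turns this into a sum over zeros and poles. The scattering matrix, the Birman--Kre\u{\i}n formula, resonance-free regions and threshold analysis are not needed.
\end{abstract}

\maketitle

\section{Introduction}

After separation of variables, the quasinormal modes of a spherically symmetric black hole become the scattering resonances of a family of potentials on the line -- see Bachelot--Motet-Bachelot \cite{BMB} and S\'a Barreto--Zworski \cite{SBZ}. A Poisson formula expresses a renormalized trace of the wave group as a sum over such resonances. For compactly supported perturbations, formulae of this kind go back to Lax--Phillips \cite{LP} and Melrose \cite{Mel} -- see \cite[\S\S 2.6, 3.10]{DZ} for an account.

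The potentials coming from Schwarzschild--de Sitter black holes do not have compact support. Oltman and Pineau \cite{OP} showed that a Poisson formula holds for them nonetheless, with an explicit correction from each end of the line. Our purpose is to give a simpler proof of their theorem. Besides linear ODE theory, the spectral theorem and basic facts about Hilbert--Schmidt operators, it uses only Hadamard's factorization theorem.

\subsection{Trace formula for potentials with exponential tails}

Throughout, $V\in L^\infty(\R;\R)$, and there are constants $A_\pm,L>0$ such that
\begin{equation}\label{hyp}
V(x)=\sum_{n=1}^\infty V_n^\pm e^{\mp nA_\pm x}\quad\text{for }\pm x>L,
\end{equation}
the series being convergent. In particular $V\in L^1(\R)$. In \cite{OP} it is assumed in addition that $V$ is smooth and that $V_1^\pm\neq0$.

Let $P_V\coloneqq-\partial_x^2+V$, with domain $H^2(\R)$, and $U_V(t)\coloneqq\cos(t\sqrt{P_V})$. The resolvent $R_V(\lambda)\coloneqq(P_V-\lambda^2)^{-1}$, defined for $\Im\lambda\gg1$, continues meromorphically to $\C$ as an operator $L^2_{\rm c}\to L^2_{\rm loc}$. We reprove this in \S\ref{s:resolvent}.

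\begin{defi}\label{def:mult}
Let $\sum_{j\ge1}(\lambda-\rho)^{-j}B_j$ be the principal part of $R_V(\lambda)$ at $\rho\in\C$. The \emph{multiplicity} $m_V(\rho)$ is the dimension of the span of the spaces $B_j(L^2_{\rm c})$, $j\geq 1$. The set of \emph{resonances} $\Res(V)$ contains each $\rho$ exactly $m_V(\rho)$ times.
\end{defi}

The main result of \cite{OP} excludes a class $\mathcal{RC}$ of exceptional potentials, which we recall in \S\ref{s:rc}.

\begin{theorem}[Main result of \cite{OP}]\label{t:generic}
If $V$ satisfies \eqref{hyp}, $V_1^\pm\ne0$ and $V\notin\mathcal{RC}$, then as distributions on $t>0$,
\[
\Tr(U_V(t)-U_0(t))=\tfrac12\sum_{\rho\in\Res(V)}e^{-i\rho t}-\tfrac12\sum_\pm\frac1{e^{tA_\pm/2}-1}-\tfrac12 .
\]
\end{theorem}

Here the left-hand side is the distribution
\[
C_{\rm c}^\infty((0,\infty))\ni\varphi\longmapsto\Tr\int\varphi(t)(U_V(t)-U_0(t))\dd t .
\]
We will show that this operator is of trace class, and that the sum over resonances converges absolutely once paired with $\varphi$.

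\subsection{Regge--Wheeler potentials}

Let $r_-<r_+$ be the positive roots of $h(r)=1-2M/r-\Lambda r^2/3$, where $M>0$ and $0<9M^2\Lambda<1$. In the variable $x$ given by $\dd x=\dd r/h$, the Schwarzschild--de Sitter wave equation separates into one-dimensional problems with potentials
\[
hr^{-2}\bigl(\ell(\ell+1)+r\partial_rh\bigr),\qquad \ell\in\Z_{\ge0}.
\]
These satisfy \eqref{hyp} with $A_\pm=|\partial_rh(r_\pm)|$, see \cite[\S1.2]{OP}. Some of them belong to $\mathcal{RC}$, so the formula for every angular momentum requires the more general statement below.

\subsection{Resonant condition}\label{s:rc}

For $\beta\in\Z_{\ge1}^r$ write $|\beta|_k\coloneqq\beta_1+\dots+\beta_k$, $|\beta|\coloneqq|\beta|_r$ and $V^\pm_\beta\coloneqq V^\pm_{\beta_1}\cdots V^\pm_{\beta_r}$.

\begin{defi}
For $n\ge1$ put
\begin{equation}\label{eq:cn}
c_n^\pm\coloneqq\sum_{r=1}^n(-1)^{r-1}A_\pm^{2(1-r)}\sum_{\substack{\beta\in\Z_{\ge1}^r\\|\beta|=n}}\frac{V^\pm_\beta}{\prod_{k=1}^{r-1}|\beta|_k(n-|\beta|_k)},
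\end{equation}
and let $\Lambda_\pm\coloneqq\{n\in\Z_{\ge1}:c_n^\pm=0\}$.
\end{defi}

The term $r=1$ in \eqref{eq:cn} is $V_n^\pm$. For $n\ge2$, the equation $c_n^\pm=0$ is therefore the \emph{resonant condition} of \cite[\S1.3]{OP}. Since $c_1^\pm=V_1^\pm$, our sets $\Lambda_\pm$ agree with those of \cite{OP} when $V_1^\pm\neq0$. In that case $V\in\mathcal{RC}$ means that $\Lambda_+\cup\Lambda_-\ne\emptyset$.

\begin{theorem}[Main result with the resonant condition]\label{t:main}
If $V\in L^\infty(\R;\R)$ satisfies \eqref{hyp}, then as distributions on $t>0$,
\begin{equation}\label{eq:main}
\Tr(U_V(t)-U_0(t))=\tfrac12\sum_{\rho\in\Res(V)}e^{-i\rho t}+\mathcal A_+(t)+\mathcal A_-(t)-\tfrac12,
\end{equation}
where
\[
\mathcal A_\pm(t)\coloneqq-\tfrac12\sum_{n\in\Z_{\ge1}\setminus\Lambda_\pm}e^{-tA_\pm n/2}.
\]
\end{theorem}

For smooth $V$ with $V_1^\pm\ne0$ this is \cite[Theorem 2]{OP}. Theorem \ref{t:generic} is the case $\Lambda_\pm=\emptyset$, so we prove only Theorem \ref{t:main}. At the other extreme, a compactly supported $V$ has $\Lambda_\pm=\Z_{\ge1}$ and $\mathcal A_\pm=0$, and \eqref{eq:main} becomes the classical formula for $t>0$.

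\subsection{Outline of proof}

Let $W(\lambda)$ be the Wronskian of the solutions $u_\pm\sim e^{\pm i\lambda x}$, $x\to\pm\infty$, of $(P_V-\lambda^2)u=0$. We show that
\begin{equation}\label{eq:divisor}
\Tr(U_V(t)-U_0(t))=\tfrac12\sum_{\rho\in\C}\ord_\rho\bigl(W(\lambda)/\lambda\bigr)e^{-i\rho t},\qquad t>0.
\end{equation}
In \eqref{eq:main}, the terms $\mathcal A_\pm$ come from the poles of $u_\pm$, and $-\frac12$ comes from the factor $1/\lambda$. There are four steps.
\begin{enumerate}
\item One estimate on an explicit series shows that $u_\pm$, multiplied by a sine, is entire of exponential type in $\lambda$ (\S\ref{s:outgoing}).
\item The multiplicity $m_V(\rho)$ is $\ord_\rho W$ plus the orders of the poles of $u_+$ and $u_-$ at $\rho$. The same argument covers every $\rho$, including $\rho=0$ (\S\ref{s:resolvent}).
\item The trace of $R_V-R_0$ is a logarithmic derivative of $W/\lambda$ (\S\ref{s:restrace}).
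\item We invert the Laplace transform on a line lying above all zeros and poles of $W/\lambda$. Hadamard's expansion can be integrated term by term there, which gives \eqref{eq:divisor} (\S\ref{s:proof}).
\end{enumerate}

The proof in \cite{OP}, the only earlier one known to us, integrates along the real axis. For this it establishes a Birman--Kre\u{\i}n formula for exponentially decaying potentials, adapting a determinant identity of Froese \cite{Fro}. It also needs a resonance-free strip and a theorem of Klaus \cite{Kla} at zero energy, and it treats the negative eigenvalues separately. Working on a higher line removes all of this. Steps (1) and (2) replace the modified Gamma functions of \cite[\S2]{OP} and the multiplicity analysis of \cite[Appendix B]{OP}.

Several ingredients are borrowed. The Frobenius series for $u_\pm$, its link with the resonant condition, and the use of Hadamard's theorem for a Wronskian are in \cite{OP}. Series of this type and their ``false'' poles are much older, see \cite{Gas} and \cite[\S12.1]{New}. The identity in step (3) is due to Buslaev--Faddeev \cite{BF} on the half-line and to Faddeev on the line. Our proof of it, by integrating the Green function along the diagonal, is the classical one -- see \"Ostensson--Yafaev \cite{OY} for references and a generalization. Korotyaev \cite{Kor} combined it with Hadamard's theorem for compactly supported potentials. Step (4) is an instance of the Poisson--Newton formula of Mu\~noz and P\'erez-Marco \cite[Theorem 3.1]{MPM}. We prove what we need of all these results.

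\smallsection{Notation}
A prime denotes $\partial_x$, a dot denotes $\partial_\lambda$, and $[f,g]\coloneqq fg'-f'g$. Solutions of $(P_V-\lambda^2)u=0$ are $C^1$ functions with locally Lipschitz derivative. We write $\ord_\rho f$ for the order of vanishing of a meromorphic function $f$ at $\rho$, which is negative at a pole. An entire function has \emph{exponential type} if it is bounded by $Ce^{C|\lambda|}$. Finally, $\kappa\coloneqq\|V\|_{L^\infty}^{1/2}$ and
\[
\mathcal P_\pm\coloneqq\{-inA_\pm/2:n\in\Z_{\ge1}\setminus\Lambda_\pm\},\qquad s_\pm(\lambda)\coloneqq\sin(2\pi i\lambda/A_\pm).
\]

\section{Analysis of outgoing solutions}

\subsection{Outgoing solutions}\label{s:outgoing}

\begin{prop}\label{p:jost}
There are solutions $u_\pm(x,\lambda)=e^{\pm i\lambda x}a_\pm(x,\lambda)$ of $(P_V-\lambda^2)u=0$, meromorphic in $\lambda\in\C$ with values in $C^1(\R)$, with the following properties.
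\begin{enumerate}
\item[(a)] The poles of $u_\pm$ are simple, and are exactly the points of $\mathcal P_\pm$.
\item[(b)] The functions $a_\pm-1$, $a_\pm'$, $\dot a_\pm$ and $\dot a_\pm'$ are $\mathcal O(e^{-A_\pm|x|})$ as $x\to\pm\infty$, locally uniformly in $\lambda\notin\mathcal P_\pm$.
\item[(c)] The functions $s_\pm(\lambda)u_\pm(0,\lambda)$ and $s_\pm(\lambda)u'_\pm(0,\lambda)$ are entire of exponential type.
\end{enumerate}
\end{prop}

\begin{proof}
The reflection $x\mapsto-x$ exchanges the two signs, so we treat $+$ and drop it from the notation.

\Step1 Put $w=e^{-Ax}$ and $\alpha=2i\lambda/A$. For large $x$ we look for $u=e^{i\lambda x}v(w,\alpha)$, where $v=\sum_{n\ge0}v_n(\alpha)w^n$ and $v_0=1$. Comparing powers of $w$ in the equation gives
\begin{equation}\label{eq:rec}
A^2n(n-\alpha)v_n=\sum_{l=1}^nV_lv_{n-l},\qquad n\ge1.
\end{equation}
By induction, with $l$ as the last entry of $\beta$, the solution is
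\begin{equation}\label{eq:vn}
v_n(\alpha)=\sum_{r=1}^nA^{-2r}\sum_{\substack{\beta\in\Z_{\ge1}^r\\|\beta|=n}}\frac{V_\beta}{\prod_{k=1}^r|\beta|_k(|\beta|_k-\alpha)},\qquad n\geq 1.
\end{equation}

\Step2 We prove convergence. Integrating $\pi\cos\pi z$ along the segment from an integer $j$ to $\alpha$ gives $|\sin\pi\alpha|\le\pi e^{\pi|\alpha|}|\alpha-j|$. In each term of \eqref{eq:vn} the integers $|\beta|_1,\dots,|\beta|_r$ are distinct. Take for $j$ one of them nearest to $\alpha$; the others are at distance at least $\frac12$ from $\alpha$. Hence $\sin(\pi\alpha)v_n(\alpha)$ is entire and
\[
|\sin(\pi\alpha)v_n(\alpha)|\le\pi e^{\pi|\alpha|}M_n,\qquad M_n\coloneqq\sum_{r=1}^n(2A^{-2})^r\sum_{\substack{\beta\in\Z_{\ge1}^r\\|\beta|=n}}|V_\beta|.
\]
Choose $\delta>0$ so that $\sum_l|V_l|\delta^l\le A^2/4$. Then
\[
\sum_{n\ge1}M_n\delta^n=\sum_{r\ge1}\Bigl(2A^{-2}\sum_l|V_l|\delta^l\Bigr)^r\le1 .
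\]
Thus $\sin(\pi\alpha)v(w,\alpha)$ is holomorphic on $\{|w|<\delta\}\times\C$, and
\begin{equation}\label{eq:vbound}
|\sin(\pi\alpha)v(w,\alpha)|\le(1+\pi)e^{\pi|\alpha|}.
\end{equation}

\Step3 We locate the poles. By Step 2, $v$ has at most simple poles, at integers $\alpha=n$, and $n$ is a pole of $v$ exactly when it is a pole of some $v_k$. The poles of $v_k$ lie in $\{1,\dots,k\}$, so only $n\ge1$ can occur, and $v_0,\dots,v_{n-1}$ are regular at $n$. If $v_n$ is regular there too, then by \eqref{eq:rec} so is every $v_k$. Comparing \eqref{eq:vn} with \eqref{eq:cn}, we find
\[
\lim_{\alpha\to n}A^2n(n-\alpha)v_n(\alpha)=c_n .
\]
So $\alpha=n$, that is $\lambda=-inA/2$, is a pole exactly when $c_n\ne0$.

\Step4 Fix $x_0>L$ with $e^{-Ax_0}<\delta$. We have constructed $u$ for $x\ge x_0$, and we extend it to $\R$ by solving the Cauchy problem from $x_0$. The solution operator is entire in $\lambda$, so no new poles appear and (a) holds. Away from its poles $v$ is holomorphic in $(w,\alpha)$, with $v(0,\alpha)=1$. Since $\partial_x=-Aw\partial_w$, this gives (b).

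By \eqref{eq:vbound} and Cauchy's estimate in $w$, the values of $su$ and $su'$ at $x_0$ are entire of exponential type. The vector $Y=((1+|\lambda|)su,\,su')$ satisfies $|Y'|\le C(1+|\lambda|)|Y|$, so Gronwall's inequality on $[0,x_0]$ gives (c).
\end{proof}

\subsection{The resolvent and its poles}\label{s:resolvent}

The spectrum of $P_V$ lies in $[-\kappa^2,\infty)$, so each of its points is $\mu^2$ for some $\mu$ with $|\Im\mu|\le\kappa$. Factoring $\mu^2-\lambda^2$ gives
\begin{equation}\label{eq:Rbound}
\|R_V(\lambda)\|_{L^2\to L^2}\le(\Im\lambda-\kappa)^{-2},\qquad\Im\lambda>\kappa.
\end{equation}
Let $W(\lambda)\coloneqq[u_+,u_-]$, which is meromorphic in $\lambda$ and independent of $x$. For $\Im\lambda>\kappa$ the solution $u_\pm$ decays exponentially at $\pm\infty$. There $W(\lambda)\ne0$, since otherwise $u_+$ would be an eigenfunction with eigenvalue $\lambda^2$. Variation of parameters then shows that $R_V(\lambda)$ acts on $L^2_{\rm c}$ by the kernel
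\begin{equation}\label{eq:green}
G_V(x,y)=\frac{u_+(\max(x,y),\lambda)\,u_-(\min(x,y),\lambda)}{W(\lambda)} .
\end{equation}
This formula continues $R_V(\lambda)\colon L^2_{\rm c}\to L^2_{\rm loc}$ meromorphically to $\C$.

\begin{prop}\label{p:mult}
For every $\rho\in\C$,
\[
m_V(\rho)=\ord_\rho W+\mathbf 1_{\mathcal P_+}(\rho)+\mathbf 1_{\mathcal P_-}(\rho).
\]
\end{prop}

\begin{proof}
Put $z=\lambda-\rho$, $p_\pm=\mathbf 1_{\mathcal P_\pm}(\rho)$ and $N=\ord_\rho W+p_++p_-$. By Proposition \ref{p:jost}, $z^{p_\pm}u_\pm$ is holomorphic near $z=0$, and its value at $z=0$ is a nonzero solution. The Wronskian of these two functions vanishes to order $N$, so $N\ge0$. Write
\[
z^{p_+}u_+=\sum_{j\ge0}\psi_j(x)z^j,\qquad\psi_0\not\equiv0 .
\]

\Step1 The difference $G_V(x,y)-u_+(x)u_-(y)/W$ vanishes for $x\ge y$. For $x<y$ it is the solution in $x$ with Cauchy data $(0,1)$ at $x=y$. It is therefore entire in $\lambda$. So for $g\in L^2_{\rm c}$, the function $R_V(\lambda)g$ has the same principal part at $\rho$ as
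\[
\frac{u_+}{W}\int u_-g\dd y=z^{-N}\sum_{j\ge0}\psi_jz^j\sum_{k\ge0}b_k(g)z^k .
\]
Here the $b_k(g)$ are scalars. Since $z^{p_-}u_-$ is nonzero at $z=0$, we have $b_0(g)\ne0$ for some $g$. The coefficient of $z^{j-N}$ is $b_0\psi_j+\dots+b_j\psi_0$. Hence, as $g$ varies, the coefficients of the principal parts span the same space as $\psi_0,\dots,\psi_{N-1}$.

\Step2 It remains to show that the $\psi_j$ are linearly independent. On a small circle $|z|=\varepsilon<A_+$, Proposition \ref{p:jost}(b) gives
\[
e^{-i\rho x}u_+=e^{izx}+\mathcal O(e^{(\varepsilon-A_+)x}),\qquad x\to+\infty.
\]
By Cauchy's formula, as $x\to+\infty$,
\[
e^{-i\rho x}\psi_j(x)=\begin{cases}(ix)^{j-p_+}/(j-p_+)!+o(1),&j\ge p_+,\\ o(1),&j<p_+.\end{cases}
\]
Since $p_+\le1$, it follows that $\psi_k/\psi_j\to0$ whenever $0\le k<j$. So no $\psi_j$ with $j\geq1$ is a combination of the preceding ones, and $\psi_0\not\equiv0$.
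\end{proof}

\section{Applying the Laplace transform}

Let $\sigma\coloneqq\kappa+1$, let $\gamma\coloneqq\R+i\sigma$ be oriented from left to right, and put $D(\lambda)\coloneqq W(\lambda)/\lambda$. By \S\ref{s:resolvent}, all zeros and poles of $D$ lie in $\{\Im\lambda\le\kappa\}$.

\subsection{The trace of the resolvent}\label{s:restrace}

\begin{prop}\label{p:trace}
On $\gamma$, the difference $R_V(\lambda)-R_0(\lambda)$ is of trace class, and it is bounded and continuous in trace norm. Moreover,
\begin{equation}\label{eq:BF}
2\lambda\Tr(R_V(\lambda)-R_0(\lambda))=-\dot D(\lambda)/D(\lambda),\qquad\lambda\in\gamma .
\end{equation}
\end{prop}

\begin{proof}
\Step1 The free resolvent has kernel $G_0(x,y)=\frac i{2\lambda}e^{i\lambda|x-y|}$. Put $V^{1/2}\coloneqq\sgn(V)|V|^{1/2}$. Since $V\in L^1$, the operators $R_0|V|^{1/2}$ and $V^{1/2}R_0$ are bounded and continuous on $\gamma$ in Hilbert--Schmidt norm. By \eqref{eq:Rbound}, so is $R_V|V|^{1/2}=(I-R_VV)R_0|V|^{1/2}$. The first claim now follows from the resolvent identity
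\begin{equation}\label{eq:resid}
R_0-R_V=R_V|V|^{1/2}\cdot V^{1/2}R_0 .
\end{equation}
By continuity, it suffices to prove \eqref{eq:BF} for a fixed $\lambda\in\gamma\setminus\{i\sigma\}$.

\Step2 We describe $a_\pm$ at both ends of the line. As $\lambda\notin i\R$, the solution $u_+(\cdot,-\lambda)$ is defined. It grows at $+\infty$ while $u_+(\cdot,\lambda)$ decays, so the two form a basis of solutions. Expanding $u_-$ in this basis gives
\[
a_-(x,\lambda)=C_1a_+(x,-\lambda)+C_2e^{2i\lambda x}a_+(x,\lambda).
\]
By Proposition \ref{p:jost}(b), $a_-$ stays bounded and $a_-'\to0$ as $x\to+\infty$. The same holds for $a_+$ as $x\to-\infty$. So $a_\pm$ are bounded on $\R$, and $a_\pm'\to0$ as $|x|\to\infty$. Since $W=[a_+,a_-]-2i\lambda a_+a_-$, we obtain
\begin{equation}\label{eq:limit}
a_+a_-\to\frac{iW}{2\lambda}\quad\text{as }|x|\to\infty .
\end{equation}

\Step3 We write the trace as an integral. By \eqref{eq:green} and Step 2, $|G_V(x,y)|\le Ce^{-\sigma|x-y|}$. In terms of kernels, \eqref{eq:resid} reads
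\[
G_0(x,\tilde x)-G_V(x,\tilde x)=\int G_V(x,y)V(y)G_0(y,\tilde x)\dd y .
\]
This holds at every point, because both sides are continuous. The trace of a product of Hilbert--Schmidt operators with kernels $K_1,K_2$ is the absolutely convergent integral $\iint K_1(x,y)K_2(y,x)\dd y\dd x$. Hence
\begin{equation}\label{eq:diag}
\Tr(R_V-R_0)=\int_\R(G_V-G_0)(x,x)\dd x=\frac1{2\lambda W}\int_\R(2\lambda u_+u_--iW)\dd x .
\end{equation}

\Step4 We evaluate the last integral. Differentiating the equation in $\lambda$ gives $\dot u_+''=(V-\lambda^2)\dot u_+-2\lambda u_+$. Therefore
\[
H\coloneqq[\dot u_+,u_-]-ixW\quad\text{satisfies}\quad H'=2\lambda u_+u_--iW .
\]
Using $\dot u_\pm=\pm ixu_\pm+e^{\pm i\lambda x}\dot a_\pm$ and $\dot W=[\dot u_+,u_-]+[u_+,\dot u_-]$, we can write $H$ in two ways:
\[
H=[e^{i\lambda x}\dot a_+,u_-]-ia_+a_-=\dot W-[u_+,e^{-i\lambda x}\dot a_-]+ia_+a_- .
\]
By Proposition \ref{p:jost}(b) and Step 2, the first bracket tends to $0$ as $x\to+\infty$, and the second tends to $0$ as $x\to-\infty$. Now \eqref{eq:limit} gives
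\[
H(+\infty)=\frac W{2\lambda},\qquad H(-\infty)=\dot W-\frac W{2\lambda}.
\]
The last integral in \eqref{eq:diag} thus equals $W/\lambda-\dot W=-W\dot D/D$, which proves \eqref{eq:BF}.
\end{proof}

\subsection{Proof of the trace formula}\label{s:proof}

We use Hadamard's theorem \cite[Chapter 5, \S3.2]{Ahl} in the following form. If $E\not\equiv0$ is entire of exponential type and $\nu(\rho)=\ord_\rho E$, then for some $b\in\C$,
\begin{equation}\label{eq:had}
\sum_{\rho\ne0}\frac{|\nu(\rho)|}{|\rho|^2}<\infty,\qquad
\frac{\dot E}{E}=b+\frac{\nu(0)}\lambda+\sum_{\rho\ne0}\nu(\rho)\Bigl(\frac1{\lambda-\rho}+\frac1\rho\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\varphi\in C_{\rm c}^\infty((0,\infty))$ and let $\hat\varphi(\lambda)\coloneqq\int e^{-i\lambda t}\varphi(t)\dd t$. This function decreases rapidly along $\gamma$, and Fourier inversion gives
\[
\varphi(t)=\frac1{2\pi}\int_\gamma\hat\varphi(\lambda)e^{i\lambda t}\dd\lambda .
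\]

\Step1 For $\lambda\in\gamma$ and $\Im\rho\le\kappa$ we have
\[
\int_0^\infty e^{i\lambda t}e^{-i\rho t}\dd t=\frac i{\lambda-\rho},\qquad
\int_0^\infty e^{i\lambda t}U_V(t)\dd t=-i\lambda R_V(\lambda).
\]
The second identity follows from the first by the spectral theorem, which also gives $\|U_V(t)\|\le e^{\kappa t}$. Inserting the inversion formula and using Fubini's theorem, we get
\begin{equation}\label{eq:inv}
\hat\varphi(\rho)=\frac i{2\pi}\int_\gamma\frac{\hat\varphi(\lambda)}{\lambda-\rho}\dd\lambda,\qquad
\int\varphi(t)U_V(t)\dd t=\frac1{2\pi i}\int_\gamma\hat\varphi(\lambda)\lambda R_V(\lambda)\dd\lambda .
\end{equation}
The same formula holds for $U_0$ and $R_0$. By Proposition \ref{p:trace}, the difference of the two integrals over $\gamma$ converges in trace norm. So $\int\varphi(t)(U_V(t)-U_0(t))\dd t$ is of trace class, and
\begin{equation}\label{eq:tr}
\Tr\int\varphi(t)(U_V(t)-U_0(t))\dd t=\frac i{4\pi}\int_\gamma\hat\varphi(\lambda)\frac{\dot D(\lambda)}{D(\lambda)}\dd\lambda .
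\end{equation}

\Step2 By Proposition \ref{p:jost}(c), $D$ is the quotient of $s_+s_-W$ and $\lambda s_+s_-$, which are both entire of exponential type. Subtracting their expansions shows that \eqref{eq:had} holds for $E=D$, with $\nu(\rho)=\ord_\rho D$.

If $\lambda\in\gamma$ and $\nu(\rho)\ne0$, then $|\lambda-\rho|\ge1$, and so $|\rho|\le(1+|\lambda|)|\lambda-\rho|$. For $\rho\ne0$ this gives
\[
\Bigl|\frac1{\lambda-\rho}+\frac1\rho\Bigr|=\frac{|\lambda|}{|\rho||\lambda-\rho|}\le\frac{(1+|\lambda|)^2}{|\rho|^2}.
\]
We may therefore insert \eqref{eq:had} into \eqref{eq:tr} and integrate term by term, and the resulting series converges absolutely. The constants $b$ and $1/\rho$ contribute nothing, because $\int_\gamma\hat\varphi\dd\lambda=2\pi\varphi(0)=0$. By \eqref{eq:inv},
\[
\Tr\int\varphi(t)(U_V(t)-U_0(t))\dd t=\tfrac12\sum_{\rho\in\C}\nu(\rho)\hat\varphi(\rho),
\]
which is \eqref{eq:divisor}.

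\Step3 By Proposition \ref{p:mult},
\[
\nu=m_V-\mathbf 1_{\mathcal P_+}-\mathbf 1_{\mathcal P_-}-\mathbf 1_{\{0\}}.
\]
The numbers $\hat\varphi(-inA_\pm/2)=\int e^{-tA_\pm n/2}\varphi(t)\dd t$ decay exponentially in $n$. So the series splits into four absolutely convergent parts, and these are the four terms on the right-hand side of \eqref{eq:main}, paired with $\varphi$.
\end{proof}

\begin{ex}[P\"oschl--Teller well]
For $V=-2/\cosh^2x$ we have $A_\pm=2$ and
\[
u_\pm=e^{\pm i\lambda x}\,\frac{\lambda\pm i\tanh x}{\lambda+i},\qquad W=-2i\lambda\,\frac{\lambda-i}{\lambda+i}.
\]
Thus $\mathcal P_\pm=\{-i\}$ and $\Lambda_\pm=\Z_{\ge2}$. By Proposition \ref{p:mult} the resonances are $i$, $0$ and $-i$, all simple, although $-i$ is a pole of $W$. Both \eqref{eq:main} and \eqref{eq:divisor} give the trace $\sinh t$, in agreement with \cite[\S1.3]{OP}.
\end{ex}

\end{document}
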